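\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A Short Proof of an Interior Curvature Estimate]
{A Short Proof of the Interior Curvature Estimate for Semi-convex Graphs with Lipschitz Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Liang's interior curvature estimate for semi-convex admissible solutions of
\[
\sigma_2(\kappa[u])=f(x),
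\]
with a constant that depends on the Lipschitz norm of $f$ and not on its second derivatives. In the coordinates $y=x+tDu$, the function $w=(H+2nK)^{-1/3}$ is a positive supersolution of a uniformly elliptic equation, and $dy$ is comparable to $H\,dx$. One application of the weak Harnack inequality then bounds $w$ from below. The proof also allows Lipschitz dependence of the right-hand side on the unit normal.
\end{abstract}

\maketitle

\section{Introduction}

Let $M=\{(x,u(x)):x\in B_{10}\}$ be a graph in $\R^{n+1}$, and let $\kappa[u]$ be the vector of its principal curvatures with respect to the downward normal. This paper concerns the equation
\begin{equation}\label{eq:main}
 \sigma_2(\kappa[u])=f(x)>0,\qquad
 \kappa[u]\in\Gamma_2=\{\sigma_1>0,\ \sigma_2>0\},
\end{equation}
which prescribes the scalar curvature of $M$. We give a new proof of the following theorem, obtained by Liang \cite[Theorem 1.1]{Liang} with $B_{1/2}$ in place of $B_1$.

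\begin{theorem}\label{thm:main}
Let $n\geq2$ and $K\geq0$. Suppose that $u\in C^4(B_{10})$ solves \eqref{eq:main}, where $f\in C^2(B_{10})$ and $\inf_{B_{10}}f>0$, and that $D^2u\geq-KI$. Then
\[
 \sup_{B_1}|\kappa[u]|\leq
 C\Big(n,K,\inf_{B_{10}}f,\|f\|_{C^{0,1}(B_{10})},\|Du\|_{L^\infty(B_{10})}\Big).
\]
\end{theorem}

Purely interior estimates of this kind go back to Heinz \cite{Heinz} in dimension two. The examples of Pogorelov \cite{Pog} and Urbas \cite{Urbas} rule them out for $\sigma_k$ with $k\geq3$.

For the Hessian equation $\sigma_2(D^2u)=1$, the estimate is due to Warren--Yuan \cite{WY} for $n=3$ and to Shankar--Yuan \cite{SY25} for $n=4$. In general dimensions it was proved for almost convex solutions by McGonagle--Song--Yuan \cite{MSY}, for semi-convex solutions by Shankar--Yuan \cite{SY20}, and without any convexity by Li--Wu \cite{LW}. Chen--Zhou--Zhu \cite{CZZ} then treated H\"older right-hand sides, and Hung--Liu--Trudinger \cite{HLT} treated Dini right-hand sides.

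Less is known for the curvature equation. For $f\in C^2$, the estimate was proved by Guan--Qiu \cite{GQ} when $\sigma_3(\kappa)$ is bounded below, and by Qiu \cite{Qiu} for $n=3$. For constant $f$, Fan--Shankar \cite{FS} obtained a bound for $n=4$ that involves the modulus of continuity of $Du$, and Qiu--Yan \cite{QY} proved the estimate in all dimensions. Chen--Jian--Zhou \cite{CJZ} allowed Lipschitz $f$ for convex graphs, and Liang \cite{Liang} passed from convex to semi-convex graphs. We know of no other proof of Theorem~\ref{thm:main}.

The proof in \cite{Liang} begins with a Jacobi inequality for the logarithm $b$ of the shifted mean curvature. It transfers this inequality to a parallel hypersurface and bounds $b$ by $\int b(1+H)$ using the local boundedness theorem. It then controls this integral by an energy estimate and integration by parts. We keep the Jacobi inequality, and change the argument in three ways.
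\begin{enumerate}
\item The third-order terms are estimated by one Cauchy--Schwarz inequality, with the explicit shift $2nK$. No distinction between large and small $H$ is needed.
\item No second hypersurface is constructed. The Lewy map $y=x+tDu$ of the flat theory is a global chart on $M$, and it already makes the linearized operator uniformly elliptic.
\item We bound the supersolution $w=(H+2nK)^{-1/3}$ from below. Since $dy$ is comparable to $H\,dx$, the weak Harnack inequality gives
\[
 \inf w\ \geq\ c\int w\,dy\ \geq\ c'\int H^{2/3}\,dx\ \geq\ c''.
\]
The last inequality is immediate, so both the energy estimate and the weighted integral estimate disappear.
\end{enumerate}
The weak Harnack inequality for linear equations in divergence form is the only estimate that we quote.

Several of the ingredients are known. The closest earlier work is Shankar--Yuan \cite{SY22}. They proved that $(\Delta u+J)^{-1/3}$, for a suitable constant $J$, is a supersolution when $u$ is a semi-convex solution of $\sigma_2(D^2u)=1$. They applied the Krylov--Safonov weak Harnack inequality to this function in Legendre--Lewy coordinates, as a step toward a Liouville theorem. Uniform ellipticity in those coordinates, for the Hessian equation, comes from \cite{CY,SY20}. Treating $\Delta f$ in divergence form follows \cite{CJZ,Liang}, and Lemma~\ref{lem:kato} is in the spirit of the refined Kato inequality of Schoen--Simon--Yau \cite{SSY}. Step (3) is a quantitative counterpart of the compactness arguments in \cite{MSY,Liu}, which spread a degeneracy of the transformed Hessian from one point to an open set. See also \cite{SW} for weak Harnack inequalities as quantitative constant rank theorems.

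Section~\ref{sec:spectral} contains the eigenvalue bounds, and Section~\ref{sec:algebra} the third-order inequality. The differential inequality for $w$ is derived in Section~\ref{sec:jacobi} and rewritten in Lewy coordinates in Section~\ref{sec:lewy}. Section~\ref{sec:proof} finishes the proof.

\section{Spectral bounds under semi-convexity}\label{sec:spectral}

The hypotheses of Theorem~\ref{thm:main} are in force from now on. The letters $c$ and $C$ denote positive constants that depend only on the quantities listed there. For numbers or symmetric matrices, $P\simeq Q$ means $cQ\leq P\leq CQ$.

We write $\nabla$, $\Delta$, $\Div_M$ and $d\mu$ for the connection, Laplacian, divergence and area element of $M$. Let $A=(h_{ij})$ be the shape operator, with eigenvalues $\kappa_1\geq\dots\geq\kappa_n$, and put
\[
 H=\tr A,\qquad F=HI-A,\qquad W=\sqrt{1+|Du|^2}.
\]
Equation \eqref{eq:main} says that $H>0$ and
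\begin{equation}\label{eq:quadric}
 H^2=|A|^2+2f .
\end{equation}
In particular $|A|<H$ and $H\geq c$, so $F$ is positive definite. The derivative of $f$ will enter only through the bound
\begin{equation}\label{eq:df}
 |\nabla f|\leq CH,
\end{equation}
which holds because $|\nabla f|\leq|Df|$. If $v,v'\in T_pM$ have horizontal projections $\xi,\xi'\in\R^n$, then
\begin{equation}\label{eq:graph}
 |\xi|\leq|v|\leq W|\xi|,\qquad \ip{Av}{v'}=W^{-1}(D^2u\,\xi)\cdot\xi'.
\end{equation}
Hence $D^2u\geq-KI$ implies $\kappa_n\geq-K$.

\begin{lemma}[Spectral bounds]\label{lem:spectral}
At every point of $M$,
\[
 (I+A^2)F\simeq HI,\qquad \det(I+A^2)\simeq H^2 .
\]
\end{lemma}

\begin{proof}
We have $H/n\leq\kappa_1<H$. The numbers $\kappa_i+K$ are nonnegative, so
\[
 \frac Hn(\kappa_2+K)\leq\sum_{i<j}(\kappa_i+K)(\kappa_j+K)
 =f+(n-1)KH+\binom n2K^2\leq CH .
\]
Thus $|\kappa_i|\leq C$ for $i\geq2$. It follows that $1+\kappa_1^2\simeq H^2$ and $1+\kappa_i^2\simeq1$ for $i\geq2$, which gives the second claim. By \eqref{eq:quadric},
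\[
 (H-\kappa_i)(H+\kappa_i)=2f+\sum_{j\neq i}\kappa_j^2 .
\]
For $i=1$ the right side is $\simeq1$, so $H-\kappa_1\simeq1/H$. For $i\geq2$ it is at least $\kappa_1^2\geq H^2/n^2$, while both factors on the left lie in $(0,2H)$, so $H-\kappa_i\simeq H$. In either case $(1+\kappa_i^2)(H-\kappa_i)\simeq H$.
\end{proof}

\section{The shifted third-order inequality}\label{sec:algebra}

We fix the shift $J:=2nK$.

\begin{lemma}[Shifted Kato inequality]\label{lem:kato}
At every point of $M$,
\begin{equation}\label{eq:kato}
 |\nabla A|^2-|\nabla H|^2\geq
 \frac43\,\frac{\ip{F\nabla H}{\nabla H}}{H+J}-6\,\frac{|\nabla f|\,|\nabla H|}{H}.
\end{equation}
\end{lemma}

\begin{proof}
Choose an orthonormal principal frame at the point, and denote covariant derivatives by subscripts. By the Codazzi equations $h_{ijk}$ is fully symmetric, so
\[
 |\nabla A|^2\geq\sum_kQ_k,\qquad Q_k:=h_{kkk}^2+3\sum_{i\neq k}h_{iik}^2 .
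\]
Differentiating \eqref{eq:quadric} gives $HH_k-f_k=\sum_i\kappa_ih_{iik}$. By the Cauchy--Schwarz inequality and $|A|<H$,
\[
 (HH_k-f_k)^2\leq\Big(\kappa_k^2+\frac13\sum_{i\neq k}\kappa_i^2\Big)Q_k
 \leq\frac{H^2+2\kappa_k^2}{3}\,Q_k .
\]
The left side is at least $H^2H_k^2-2H|f_kH_k|$. Therefore
\begin{equation}\label{eq:Qk}
 Q_k-H_k^2\geq\frac{2(H+\kappa_k)}{H^2+2\kappa_k^2}\,(H-\kappa_k)H_k^2-6\,\frac{|f_kH_k|}{H}.
\end{equation}
Next, $(H-\kappa_k)^2=\big(\sum_{i\neq k}\kappa_i\big)^2\leq(n-1)(H^2-\kappa_k^2)$, and so $H-\kappa_k\leq(n-1)(H+\kappa_k)$. Since $H+4\kappa_k\geq-4K$, we get
\begin{align*}
 3(H+\kappa_k)(H+J)-2(H^2+2\kappa_k^2)
 &=(H-\kappa_k)(H+4\kappa_k)+3J(H+\kappa_k)\\
 &\geq\big(3J-4(n-1)K\big)(H+\kappa_k)\geq0 .
\end{align*}
Thus the first fraction in \eqref{eq:Qk} is at least $\frac{4}{3(H+J)}$. Summing over $k$ proves \eqref{eq:kato}.
\end{proof}

\section{The Jacobi inequality in divergence form}\label{sec:jacobi}

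Since $u\in C^4$, the tensor $A$ is of class $C^2$, and all the computations below hold pointwise.

\begin{proposition}[Reciprocal Jacobi inequality]\label{prop:jacobi}
Set
\[
 w:=(H+J)^{-1/3},\qquad Z:=\frac{\nabla f}{3(H+J)} .
\]
Then $|Z|\leq C$ and
\begin{equation}\label{eq:jacobi}
 \Div_M(F\nabla w+wZ)\leq C\big(|\nabla w|+Hw\big).
\end{equation}
\end{proposition}

\begin{proof}
The bound on $Z$ follows from \eqref{eq:df}. Apply $\frac12\Delta$ to \eqref{eq:quadric} and insert Simons' identity
\[
 \Delta A=\nabla^2H+HA^2-|A|^2A .
\]
Since $F$ is divergence free by the Codazzi equations, we obtain the classical formula of Cheng--Yau \cite{ChengYau},
\begin{equation}\label{eq:CY}
 \Div_M(F\nabla H)=\Delta f+|\nabla A|^2-|\nabla H|^2+H\tr A^3-|A|^4 .
\end{equation}
By $|A|<H$ and Lemma~\ref{lem:spectral},
\[
 H\tr A^3-|A|^4\geq H\tr A^3-H^2|A|^2=-H\tr(A^2F)\geq-CH^2 .
\]
We have $\nabla w=-\frac13w^4\nabla H$, so the chain rule, \eqref{eq:CY} and Lemma~\ref{lem:kato} give
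\begin{align*}
 \Div_M(F\nabla w)
 &=-\frac{w^4}3\Big[\Div_M(F\nabla H)-\frac43\,\frac{\ip{F\nabla H}{\nabla H}}{H+J}\Big]\\
 &\leq-\frac{w^4}3\,\Delta f+6\,\frac{|\nabla f|}{H}\,|\nabla w|+CH^2w^4 .
\end{align*}
On the other hand $wZ=\frac13w^4\nabla f$, and hence
\[
 \Div_M(wZ)=\frac{w^4}3\,\Delta f+\frac43\,w^3\ip{\nabla f}{\nabla w}.
\]
The terms containing $\Delta f$ cancel in the sum. Now \eqref{eq:jacobi} follows from $w^3\leq1/H$ and \eqref{eq:df}.
\end{proof}

\section{The Lewy change of coordinates}\label{sec:lewy}

Define
\[
 y(x):=x+tDu(x),\qquad t:=\frac1{1+2K+\|Du\|_{L^\infty(B_{10})}} .
\]
With this choice $tK<\frac12$ and $|y(x)-x|<1$. In particular $y(B_1)\subset B_2$.

\begin{lemma}[Global chart]\label{lem:chart}
The map $y$ is a $C^3$ diffeomorphism of $B_{10}$ onto an open set containing $\overline{B_8}$.
\end{lemma}

\begin{proof}
Its differential is $I+tD^2u\geq\frac12I$. So $y$ is a local diffeomorphism, and it is injective because $B_{10}$ is convex. If $|y_0|\leq8$, the function $\frac12|x-y_0|^2+tu(x)$ has positive outward derivative on $\partial B_9$. Its minimum over $\overline{B_9}$ is therefore attained at an interior point $x$, and there $y(x)=y_0$.
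\end{proof}

We may thus use $y$ as a coordinate system on $M$. Write $d\mu=\rho\,dy$.

\begin{proposition}[Uniform ellipticity]\label{prop:elliptic}
We have $\rho\simeq1/H$. Moreover, there are a symmetric matrix field $a\simeq I$ and a vector field $\beta$ with $|\beta|\leq C$, both of class $C^1$, such that
\begin{equation}\label{eq:flat}
 \Div_y(aD_yw+w\beta)\leq C\big(|D_yw|+w\big)\qquad\text{in }y(B_{10}).
\end{equation}
\end{proposition}

\begin{proof}
Fix $p\in M$ and an orthonormal basis of $T_pM$, and let $T$ be the matrix of $dy\colon T_pM\to\R^n$. If $v\in T_pM$ has horizontal projection $\xi$, then $Tv=(I+tD^2u)\xi$. Each eigenvalue $\lambda$ of $D^2u$ satisfies $1+t\lambda\geq\max\{\frac12,t|\lambda|\}$, so $(1+t\lambda)^2\simeq1+\lambda^2$. Also $|Av|\simeq|D^2u\,\xi|$, as we see by taking the supremum over unit vectors $v'$ in \eqref{eq:graph}. Hence
\[
 |Tv|^2\simeq|\xi|^2+|D^2u\,\xi|^2\simeq|v|^2+|Av|^2 .
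\]
In other words, $T=S(I+A^2)^{1/2}$, where all singular values of $S$ are $\simeq1$. Since $F$ commutes with $A$, Lemma~\ref{lem:spectral} yields
\begin{equation}\label{eq:T}
 \rho=\frac1{|\det T|}\simeq\frac1H,\qquad |T|\leq CH,\qquad
 TFT^{\top}=S(I+A^2)FS^{\top}\simeq HI .
\end{equation}

The $y$-components of a tangent vector field $V$ are $TV$, so
\[
 \rho\,\Div_MV=\Div_y(\rho\,TV),\qquad \nabla w=T^{\top}D_yw .
\]
Put $a:=\rho\,TFT^{\top}$ and $\beta:=\rho\,TZ$. These do not depend on the chosen basis, and they are of class $C^1$. By \eqref{eq:T} we have $a\simeq I$, $|\beta|\leq C$ and $\rho|\nabla w|\leq C|D_yw|$. Multiplying \eqref{eq:jacobi} by $\rho$ gives \eqref{eq:flat}.
\end{proof}

\section{Weak Harnack inequality and proof of the theorem}\label{sec:proof}

The following is \cite[Theorem 8.18]{GT} with $R=2$, $p=1$ and no inhomogeneous terms. It requires no sign condition on the coefficient $q$.

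\begin{lemma}[Weak Harnack inequality]\label{lem:harnack}
Let $a$ be a symmetric matrix field, $\beta$ and $\gamma$ vector fields, and $q$ a function, all measurable on $B_8\subset\R^n$, with
\[
 \Lambda^{-1}I\leq a\leq\Lambda I,\qquad |\beta|+|\gamma|+|q|\leq\Lambda .
\]
If $\phi\in W^{1,2}(B_8)$ is nonnegative and
\[
 \Div(aD\phi+\phi\beta)+\gamma\cdot D\phi+q\phi\leq0
\]
weakly in $B_8$, then $\int_{B_4}\phi\leq C(n,\Lambda)\operatorname*{ess\,inf}_{B_2}\phi$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:chart}, $w$ is a positive $C^2$ function of $y$ on $\overline{B_8}$. By \eqref{eq:flat}, Lemma~\ref{lem:harnack} applies to it with $q=-C$ and $\gamma=-CD_yw/|D_yw|$, where $\gamma=0$ at the critical points of $w$. Since $y(B_1)\subset B_2$ and $dy=\rho^{-1}W\,dx\geq cH\,dx$, we conclude that
\[
 \inf_{|x|<1}w\ \geq\ \inf_{|y|<2}w\ \geq\ c\int_{|y|<2}w\,dy
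 \ \geq\ c\int_{|x|<1}\frac{H}{(H+J)^{1/3}}\,dx .
\]
The last integrand is bounded below by a positive constant, because $H\geq c$. Therefore
\[
 |\kappa[u]|=|A|<H\leq w^{-3}\leq C\qquad\text{in }B_1.\qedhere
\]
\end{proof}

\begin{remark}
Besides $\inf f$ and $\sup f$, the only information on $f$ that entered the constants was \eqref{eq:df}. So the same proof applies to semi-convex admissible $C^4$ solutions of
\[
 \sigma_2(\kappa[u])=\psi(X,\nu),
\]
where $X$ is the position vector, $\nu$ is the unit normal, and $\psi$ is Lipschitz and lies between two positive constants. Indeed, $f:=\psi(X,\nu)=\sigma_2(\kappa[u])$ is then of class $C^2$, and $|\nabla f|\leq\operatorname{Lip}(\psi)(1+|A|)\leq CH$. The resulting bound depends only on $n$, $K$, $\inf\psi$, $\|\psi\|_{C^{0,1}}$ and $\|Du\|_{L^\infty(B_{10})}$.
\end{remark}

\end{document}
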